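# Supercritical Nonlinear Schrödinger Equations: Instability and Almost Global Existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of W.-M. Wang's paper arXiv:1007.0154 is false as stated, so it has no proof at full strength. We give two elementary counterexamples, valid for every $d\ge2$ and every power of the nonlinearity. We then prove its conclusion, with the same time scale and norm, for prepared initial data.

**Contents**

1. Introduction and statement of the Theorems
2. Counterexamples
3. Approximate solutions
4. Linearized flow
5. Almost global existence

## 1. Introduction and statement of the Theorems

We study the Cauchy problem on $\mathbb T^d$
$$iu_t=-\Delta u+\delta f(u),\qquad f(u)=|u|^{2p}u,\qquad u(0)=u_0,\tag{1.1}$$
where $p\ge1$ is an integer and $\delta>0$ is small. Fix $\beta>0$. We use the analytic norm of [W2, ($\mathbb A2$)],
$$\|u\|=\sum_k e^{\beta|k|}|\hat u(k)|.$$
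It defines a Banach algebra $X$ on which $e^{it\Delta}$ is an isometry. So (1.1) has a unique local solution in $X$, which continues while its norm is bounded and conserves mass and momentum.

The data have the form
$$u_0=u_1+u_2,\qquad u_1=\sum_{\alpha=1}^b a_\alpha e^{i\theta_\alpha}e^{ij_\alpha\cdot x},\qquad \|u_2\|=O(\delta),\tag{1.2}$$
with distinct $j_\alpha\in\mathbb Z^d$ and $a\in(0,1]^b$. The property at issue is
$$u\text{ exists and }\ \|u(t)\|\le\|u_0\|+C\delta\quad\text{for }|t|\le\delta^{-A}.\tag{1.3}$$
For generic $j_\alpha$, the Theorem of [W2] asserts (1.3) for all such $u_2$, all $A>1$ and small $\delta$, provided $a$ lies in an open set $\mathcal A$ of positive measure. It also asserts that $\operatorname{meas}\mathcal A\to1$ as $\delta\to0$. **Both assertions are false.**

Let $v^0(\vartheta)=\sum a_\alpha e^{i\vartheta_\alpha}$ on $\mathbb T^b$, and let $\langle\cdot\rangle$ denote the mean. Put
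$$\nu_\alpha=a_\alpha^{-1}\langle f(v^0)e^{-i\vartheta_\alpha}\rangle .$$
These are real polynomials in $a$. At the unit vector $a=e_\alpha$ we have $\nu_\alpha=1$, and the other components of $\nu$ equal $p+1$.

For $b=2$ define
$$h=(p+1)\langle|v^0|^{2p}\rangle-\tfrac12(\nu_1+\nu_2),\qquad g=p\langle|v^0|^{2p-2}(v^0)^2e^{-i(\vartheta_1+\vartheta_2)}\rangle,$$
$$\mathcal H=\{a\in(0,1)^2:|h|<g\},\qquad \mathcal E=\{a\in(0,1)^2:|h|>g\}.$$
Both $h$ and $g$ are homogeneous of degree $2p$. At $a=(1,0)$, $h=p/2$ and $g=0$. At $a=(1,1)$, $\nu_1=\nu_2=\frac12\binom{2p+2}{p+1}$, so
$$h=\frac{p^2}{p+1}\binom{2p}p<p\binom{2p}p=g.$$
Hence $\mathcal H$ and $\mathcal E$ are nonempty open sets.

**Theorem 1.** *Let $d\ge2$ and $p\ge1$.*

*(i) Let $b=2$, and let $j_2-j_1$ have at least two nonzero coordinates. There is $k\notin\{j_1,j_2\}$ with the following property. For $a\in\mathcal H$ and small $\delta$, the solution with $u_2=\frac\delta2e^{-\beta|k|}e^{ik\cdot x}$ satisfies*
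$$|\hat u(t_*,k)|\ge c,\qquad \|u(t_*)\|\ge\|u_0\|+c$$
*at some time $0<t_*\le C\delta^{-1}|\log\delta|$.*

*(ii) Let $b=1$. For all $\|u_2\|\le\delta$, the inequality in (1.3) holds for $|t|\le c\delta^{-3}$. However, for every $C_0$ there is a trigonometric polynomial $w$, $\|w\|<1$, with the following property. For every $a\in(0,1]$ there is $\tau_*$ such that, for small $\delta$, the solution with $u_2=\delta w$ satisfies*
$$\|u(\tau_*\delta^{-3})\|\ge\|u_0\|+C_0\delta .$$

*The constants $c,C>0$ and the thresholds for $\delta$ are uniform in $\theta$ and locally uniform in $a$.*

By (i), $\limsup\operatorname{meas}\mathcal A\le1-\operatorname{meas}\mathcal H$ for every $A>1$. When $p=1$ we have $h=(a_1^2+a_2^2)/2$ and $g=2a_1a_2$, and this upper bound is $2-\sqrt3$.

In (ii), let $C_0\to\infty$ slowly as $\delta\to0$. This gives a single family $\|u_2\|<\delta$ for which (1.3) fails for every amplitude, every constant $C$ and every $A>3$. So deleting the measure assertion does not repair the theorem.

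*Remark.* These examples are generic. Their frequencies are arbitrary outside a proper algebraic set, so no genericity condition that removes an algebraic hypersurface excludes them all. In sect. 2 we also check the published conditions of [W1] directly.

Some restriction on $u_2$ is therefore necessary. The next result assumes the conditions (G1), (G2) of sect. 3. They are generic, and automatic for $b\le2$.

**Theorem 2.** *Let $d,p,b\ge1$ and assume (G1), (G2). For every $A>1$ there are $r$ and an open set $\mathcal A\subset(0,1)^b$ of measure $1$ with the following property. For each compact $\mathcal K\subset\mathcal A$ there are $C,J,\delta_0$ such that, for $a\in\mathcal K$, any $\theta$ and $\delta<\delta_0$, there is a trigonometric polynomial $u_*$ with $\|u_*\|\le C\delta$ satisfying (i) and (ii).*

*(i) For every $\psi$ with $\|\psi\|\le\delta^r$ there is $\chi$, with Fourier support in $\{|k|\le J\}$ and $\|\chi\|\le\delta^A$, such that (1.3) holds for $u_2=u_*+\psi+\chi$.*

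*(ii) If $b=1$, or if $b=2$ and $\mathcal K\subset\mathcal E$, one can take $\chi=0$. Then (1.3) holds on a whole ball of data.*

*Remark.* Theorem 2 is weaker than the statement in [W2]. The data are prepared, $\mathcal A$ depends on $A$, and (G2) strengthens one of Wang's conditions. Theorem 1 refutes the norm bound and does not produce blow-up; its part (ii) uses the $\ell^1$ form of the norm. We do not decide whether all supercritical solutions with data (1.2) merely exist up to time $\delta^{-A}$.

The linear instability behind Theorem 1(i) is known. For the cubic equation it underlies the toy model of [CKSTT], and resonant rectangles for higher powers are studied in [GHP]. Elliptic and hyperbolic regions of the normal form are described in [PP, PPN]. We have not seen the conflict with [W2] recorded.

For the cubic equation with fixed coupling, Faou, Gauckler and Lubich [FGL] prove almost global Sobolev stability of plane waves. Their perturbations are small in terms of the coupling, so there is no conflict with Theorem 1(ii). Stability and instability near finite gap solutions are treated in [MP] and [GHHMP]. Exact quasi-periodic solutions are constructed in [W1].

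*A sketch of the proofs*

For Theorem 1(i) we average once in the Wiener algebra, a setting used in [CF]. We then pass from linear to nonlinear instability by the usual bootstrap, cf. [GS]. For (ii) we use the reductions of [FGL] and, following the method of [CKSTT], a closed finite family of rectangles. Our rectangles share one vertex, whose mass spreads over many modes.

For Theorem 2 we take from [W1, W2] the space-time lattice, its block decomposition, and the use of derivatives of an approximate solution. The Newton scheme is replaced by a formal power series with $b$ frequencies. The linearized equation reduces to matrices of bounded size, and growing directions are integrated backwards, as in the Lyapunov–Perron method. No result of [W1, W2] is used in the proofs.

## 2. Counterexamples

*Two frequencies*

Let $\eta=j_2-j_1$, $s(k)=(k-j_1)\cdot\eta/|\eta|^2$, and
$$\Sigma=\{k\in\mathbb Z^d:(k-j_1)\cdot(k-j_2)=0\}.$$
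Resonance relations are translation invariant, so in listing them we put $j_1=0$. A product of the two linear waves and their conjugates then has spatial frequency $m\eta$ and time frequency $m|\eta|^2$, for some $m\in\mathbb Z$.

(a) $|m\eta|^2=m|\eta|^2$ only for $m=0,1$.

(b) For $m\ne0$, the relation $|k+m\eta|^2-|k|^2=m|\eta|^2$ means $m=1-2s(k)$. Then $k+m\eta$ is the mirror image of $k$ in the hyperplane $s=1/2$. This cannot occur on $\Sigma\setminus\{j_1,j_2\}$, where $0<s<1$.

(c) If $k+l=m\eta$ and $|k|^2+|l|^2=m|\eta|^2$, then $|k-l|^2=m(2-m)|\eta|^2$. So either $k=l\in\{j_1,j_2\}$, or $m=1$ and $k,l$ are antipodal on $\Sigma$.

These facts also verify the conditions of [W1, sect. 2.2] for $b=2\le d$. Condition (Gi) is void, and (Gii) says that $m\eta\neq0$ for $m\ne0$. The hyperplanes in (Giii) are those of (b), which are parallel and distinct. Condition (Giv) is (a). For $b=1$ all four conditions are void.

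**Proof of Theorem 1(i).** Obtain $k$ from $j_1$ by changing one coordinate in which $j_1,j_2$ differ to its value in $j_2$. Then $k$ and $l=j_1+j_2-k$ lie in $\Sigma\setminus\{j_1,j_2\}$, hence off the line $j_1+\mathbb Z\eta$.

*Averaging.* The function $U=e^{-it\Delta}u$ solves $i\dot U=\delta F(t,U)$, where $F(t,U)=e^{-it\Delta}f(e^{it\Delta}U)$ is $2\pi$-periodic in $t$. Let $F_0$ be its time average, and put
$$G(t,U)=\int_0^t(F(t',U)-F_0(U))\,dt',\qquad Z=U+i\delta G(t,U).$$
In the time $\tau=\delta t$ we obtain
$$iZ'=F_0(Z)+\delta E,\qquad E=\delta^{-1}\big(F_0(U)-F_0(U+i\delta G)\big)+d_UG\,(iF).\tag{2.1}$$
The map $U\mapsto E$ is bounded and Lipschitz on bounded sets, uniformly in $t,\delta$. It preserves the functions with Fourier support in $j_1+\mathbb Z\eta$. By (a),
$$Z^0=\sum_\alpha a_\alpha e^{i\varphi_\alpha}e^{ij_\alpha\cdot x},\qquad\varphi_\alpha=\theta_\alpha-\nu_\alpha\tau,$$
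solves $iZ'=F_0(Z)$.

*Linearization.* By (b) and (c), the equation $iW'=dF_0(Z^0)W$ splits into blocks of at most two modes, at bounded distance from each other.

- Off $\Sigma$ the blocks are Hermitian, so their flow is unitary.
- On $\{j_1,j_2\}$ the block is the linearization of $iz_\alpha'=\nu_\alpha(|z_1|,|z_2|)z_\alpha$. Its flow grows at most linearly.
- On any other antipodal pair $k,l\in\Sigma$, write $(W_k,W_l)=e^{i(\varphi_1+\varphi_2)/2}(y_1,\bar y_2)$. Then

$$iy'=\begin{pmatrix}h&g\\-g&-h\end{pmatrix}y.\tag{2.2}$$

The square of this matrix is $-\lambda^2I$, where $\lambda=\sqrt{g^2-h^2}>0$. So the full propagator from time $\tau'$ to $\tau\ge\tau'$ has norm at most $Ce^{\lambda(\tau-\tau')}$ on $X$. Moreover, $y_2(0)=0$ implies $|y_1(\tau)|\ge|y_1(0)|\cosh\lambda\tau$.

*Growth.* Put $W=Z-Z^0$ and $\varepsilon=\delta e^{\lambda\tau}$. Since $W(0)=u_2$, Duhamel's formula gives, while $\|U-Z^0\|\le1$,
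$$\|W(\tau)\|\le C\varepsilon+C\int_0^\tau e^{\lambda(\tau-\tau')}\|W(\tau')\|^2d\tau'.$$
By continuity, the solution exists and $\|W\|\le2C\varepsilon$ as long as $\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ is independent of $\delta$.

Since $k,l\notin j_1+\mathbb Z\eta$, we have $|E_k|+|E_l|\le C\|U-Z^0\|\le C\varepsilon$. The forcing in the block (2.2) is therefore $O(\varepsilon^2)$, and
$$|\hat u(t,k)|\ge c\varepsilon-C\varepsilon^2-C\delta.\tag{2.3}$$
The sums $\sum|\hat u(j)|^2$ and $\sum s(j)|\hat u(j)|^2$ are conserved. The modes other than $j_1,j_2$ contribute $O(\varepsilon^2)$ to each. Hence $|\hat u(t,j_\alpha)|=a_\alpha+O(\varepsilon^2)$, and
$$\|u(t)\|-\|u_0\|\ge c\varepsilon-C\varepsilon^2-C\delta.$$
Take for $t_*$ the time at which $\varepsilon$ reaches a sufficiently small constant. ∎

*One frequency*

**Lemma 2.1.** *For every $n\ge1$ there is a set $K=\{q_0\}\cup\{q_\alpha,l_\alpha,l'_\alpha\}_{\alpha=1}^n$ of $3n+1$ points of $\mathbb Q^2$ such that:*

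1. *all $|q_\alpha|=1$, and for $\alpha\ge1$ we have $0<|l_\alpha|=|l'_\alpha|<1$ and $q_0+l_\alpha=q_\alpha+l'_\alpha$;*
2. *for distinct $k,l\in K$ we have $k\cdot l\ne0$ and $k\cdot l\neq|l|^2$;*
3. *if $k_1,k_2,k_3\in K$, $k_2\notin\{k_1,k_3\}$, and $k=k_1-k_2+k_3$ satisfies $\{|k|,|k_2|\}=\{|k_1|,|k_3|\}$, then these four points form one of the rectangles $\{q_0,q_\alpha,l_\alpha,l'_\alpha\}$.*

**Proof.** Take distinct rational points $q_0,\dots,q_n$ on the unit circle in the open first quadrant. For $\alpha\ne\alpha'$, let $L_{\alpha\alpha'}$ be the line through $q_\alpha$ and $-q_{\alpha'}$. It is the perpendicular to $q_\alpha-q_{\alpha'}$ at $q_\alpha$, and these lines are distinct. For rational $s_\alpha\in(0,1)$ put
$$l_\alpha=q_\alpha-s_\alpha(q_0+q_\alpha)\in L_{\alpha0},\qquad l'_\alpha=q_0-s_\alpha(q_0+q_\alpha)\in L_{0\alpha}.$$
Then (1) holds.

Choose the $s_\alpha$ so that the radii $|l_\alpha|$ are distinct, each inner point lies on only one of the lines, and (2) holds. This excludes finitely many proper algebraic sets. Indeed, $k\cdot l>0$ at $s=0$. The condition $k\cdot l\ne|l|^2$ is automatic if $l$ is on the unit circle or $\{k,l\}=\{l_\alpha,l'_\alpha\}$. In the remaining cases $|l|^2-k\cdot l$ has degree two in the parameter of $l$.

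In (3) we have $(k_1-k_2)\perp(k_3-k_2)$, and we may assume $|k_1|=|k_2|$. So $(k_2,k_1)$ is $(q_\alpha,q_{\alpha'})$, $(l_\alpha,l'_\alpha)$ or $(l'_\alpha,l_\alpha)$. Accordingly, $k_3$ is a second point of $K$ on $L_{\alpha\alpha'}$, $L_{\alpha0}$ or $L_{0\alpha}$. The only pairs of points of $K$ on these lines are $\{q_\alpha,l_\alpha\}$ and $\{q_0,l'_\alpha\}$. This gives (3). ∎

**Proof of Theorem 1(ii).** A Galilean transformation reduces to $j_1=0$. It shifts the moduli of the Fourier coefficients, so it changes each weight by a factor at most $c_1=e^{\beta|j_1|}$.

*Normal form.* Write $u=e^{-i\phi(t)}(\rho+z)$ with $\rho>0$ and $\langle z\rangle=0$. Conservation of mass gives $\rho^2=\rho_0^2-\langle|z|^2\rangle$, where $\rho_0=a+O(\delta)$ is constant. The mean of (1.1) gives $\rho\dot\phi=\delta\operatorname{Re}\langle f(\rho+z)\rangle$. Therefore
$$iz_t=-\Delta z+\delta\big[\mu(z+\bar z)+\mathcal N_2(z)+\mathcal N_3(z)+O(\|z\|^4)\big],\qquad\mu=p\rho_0^{2p}.$$
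Here $\mathcal N_2,\mathcal N_3$ are quadratic and cubic convolutions in $z,\bar z$ with bounded symbols and no zero mode. Any such convolution is bounded on $X$ by the supremum of its symbol. The part of $\mathcal N_3$ with exactly one conjugate factor is
$$\gamma\big(|z|^2z-\langle|z|^2z\rangle\big)+\gamma'\langle|z|^2\rangle z,\qquad\gamma=p\tbinom{p+1}2\rho_0^{2p-2}>0,\quad\gamma'\in\mathbb R.\tag{2.4}$$

Put
$$\Omega_k=\sqrt{|k|^4+2\delta\mu|k|^2}=|k|^2+\delta\mu-\frac{\delta^2\mu^2}{2|k|^2}+O(\delta^3).\tag{2.5}$$
The substitution $z_k=\xi_k-\delta\mu(|k|^2+\delta\mu+\Omega_k)^{-1}\bar\xi_{-k}$ turns the linear part into $i\dot\xi=\Omega\xi$. It replaces $\mathcal N_2,\mathcal N_3$ by $\tilde{\mathcal N}_2,\tilde{\mathcal N}_3$, changing their symbols by $O(\delta)$.

Let signs $\sigma=\pm1$ distinguish factors from conjugate factors. Each quadratic divisor $\Omega_k-\sigma_1\Omega_{k_1}-\sigma_2\Omega_{k_2}$ is an integer, plus one of $-\delta\mu,\delta\mu,3\delta\mu$, plus $O(\delta^2)$. Its modulus is thus at least $\delta\mu/2$. Dividing the symbol of $-\delta\tilde{\mathcal N}_2$ by these divisors defines a uniformly bounded quadratic map $\Theta$. The substitution $\xi=\zeta+\Theta(\zeta)$ gives
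$$i\dot\zeta=\Omega\zeta+\delta\mathcal N(\zeta)+O(\delta\|\zeta\|^4),\qquad\mathcal N(\zeta)=\tilde{\mathcal N}_3(\zeta)+d\tilde{\mathcal N}_2(\zeta)\Theta(\zeta).\tag{2.6}$$
Since $e^{-it\Omega}$ is an isometry, $\|\zeta\|=O(\delta)$ for $|t|\le c\delta^{-3}$. This proves the first assertion.

*The limiting system.* Dilate $K$ by an integer $R$, chosen below, so that $RK\subset\mathbb Z^2\subset\mathbb Z^d$. By Lemma 2.1(2), the quadratic divisors with both inputs in $RK$ have nonzero integer part. So on inputs from $RK$ the symbol of $\Theta$ is $O(\delta)$, and $\mathcal N=\mathcal N_3+O(\delta)$.

Set $\zeta=\delta e^{-it\Omega}Y(\tau)$ with $\tau=\delta^3t$. Then
$$iY'=e^{it\Omega}\mathcal N(e^{-it\Omega}Y)+O(\delta),\tag{2.7}$$
and the first term on the right is uniformly Lipschitz on bounded sets.

Consider the finitely many cubic divisors with inputs in $RK$. By (2.5), each has modulus at least $c\delta^2$ unless, after reordering, its signs are $(+,-,+)$ and
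$$|k|^{\pm2}+|k_2|^{\pm2}=|k_1|^{\pm2}+|k_3|^{\pm2}$$
for both exponents. These equations say that $\{|k|,|k_2|\}=\{|k_1|,|k_3|\}$, and then the divisor is exactly zero.

By (2.4) and Lemma 2.1(3), the terms with zero divisor form a closed system on $RK$. Let $Y^0$ solve it on a fixed interval, with $\rho_0$ replaced by $a$, and suppose $Y(0)=Y^0(0)+O(\delta)$. Along $Y^0$, every other term has $\tau$-integral $O(\delta)$, by one integration by parts. Gronwall's inequality shows that $Y$ exists on that interval and
$$Y=Y^0+O(\delta).\tag{2.8}$$

*Spreading.* Remove a common phase from $Y^0$ and absorb $\gamma$ into the time. We look for solutions with values $y_0,y_1,y_2,y_3$ at $Rq_0,Rq_\alpha,Rl_\alpha,Rl'_\alpha$, independently of $\alpha\ge1$. The system becomes
$$\begin{aligned}
iy_0'&=-|y_0|^2y_0+2n\,y_1y_3\bar y_2,& iy_1'&=-|y_1|^2y_1+2y_0y_2\bar y_3,\\
iy_2'&=-|y_2|^2y_2+2y_1y_3\bar y_0,& iy_3'&=-|y_3|^2y_3+2y_0y_2\bar y_1 .
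\end{aligned}$$
It does not depend on $R$. Take initial data $(\epsilon,0,1,1)$. As $\epsilon\to0$, both $y_2$ and $y_3$ tend to $e^{i\tau}$, and
$$\epsilon^{-1}(y_0,y_1)\to\big(\cos(2\sqrt n\,\tau),\,-in^{-1/2}\sin(2\sqrt n\,\tau)\big).$$
Fix $\epsilon$ so that $n|y_1|\ge\epsilon\sqrt n/2$ at $\tau=\pi/(4\sqrt n)$. Then fix $R$ so that $2ne^{\beta R\max|l_\alpha|}\le\epsilon e^{\beta R}$. The norm of $Y^0$ grows from at most $2\epsilon e^{\beta R}$ to at least $\frac12\epsilon\sqrt n\,e^{\beta R}$.

Use the scaling $Y^0\mapsto cY^0(c^2\tau)$ to arrange $\|Y^0(0)\|=1/(2c_1)$, and put $w=e^{ij_1\cdot x}Y^0(0)$. The phase $\theta_1$ only multiplies $Y^0$ by a constant of modulus one. Returning to the original variables, (2.8) and $\rho=a+O(\delta^2)$ give
$$\|u(\tau_*\delta^{-3})\|-\|u_0\|\ge\Big(\frac{\sqrt n}{8c_1^2}-\frac12\Big)\delta-O(\delta^2).$$
Choose $n$ large in terms of $C_0$. ∎

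*Remark.* The examples locate two gaps in [W2]. Its Lemma 3.1 asserts linear growth of the linearized flow, whereas (2.2) is hyperbolic on $\mathcal H$. Its estimate (2.40) needs determinants that do not vanish identically, whereas for $b=1$ the first order divisor of a rectangle of small modes vanishes for every $a$.

## 3. Approximate solutions

Write $\pi n=\sum n_\alpha j_\alpha$ and $\omega^0=(|j_\alpha|^2)_\alpha$. Let
$$\Lambda=\Big\{n\in\mathbb Z^b:\sigma_n:=\sum n_\alpha=\pm1\Big\},\qquad D^j_n=\sigma_n|j+\pi n|^2-n\cdot\omega^0\quad(j\in\mathbb Z^d).$$
For fixed $j$, a *level* is a level set of the integer valued function $D^j$ on $\Lambda$. Join two points of the same level when $|n-m|_1\le2p$. The connected components of this graph are called *blocks*. We assume:

**(G1)** There is $B$ such that, for every $j$, every block has at most $B$ points.

**(G2)** $D^0_n\ne0$ for $n\in\Lambda\setminus\{\pm e_\alpha\}$ with $|n|_\infty\le2pB+1$.

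Bounded blocks, with $B$ depending only on $b$ and $d$, are what the genericity conditions of [W1, sect. 2] and [PP] provide. For $\sigma_n=1$,
$$D^0_n=-D^0_{-n}=-\sum_{\alpha<\alpha'}n_\alpha n_{\alpha'}|j_\alpha-j_{\alpha'}|^2.$$
So (G2), which is (Giv) of [W1] on a larger range, removes finitely many quadrics. If $b\le2$, every level has at most four points and the zero level of $D^0$ is $\{\pm e_\alpha\}$. Both conditions then hold.

For a trigonometric polynomial $v=\sum_{\sigma_n=1}v_ne^{in\cdot\vartheta}$ with real coefficients, put $P=(p+1)|v|^{2p}$ and $Q=p|v|^{2p-2}v^2$. Define a real symmetric matrix on $\Lambda$ by
$$V_{nm}=P_{n-m}\quad(\sigma_n=\sigma_m),\qquad V_{nm}=V_{mn}=Q_{n-m}\quad(\sigma_n=1=-\sigma_m).$$
Let $V^0$ correspond to $v^0$. Its entries vanish for $|n-m|_1>2p$. With $\sigma=\operatorname{diag}(\sigma_n)$, let $M$ be the direct sum of the restrictions of
$$-\operatorname{diag}(n\cdot\nu)+\sigma V^0$$
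to the blocks.

**Lemma 3.1.** *Almost every $a$ has the following two properties.*

1. *$n\cdot\nu\ne0$ for all $n\in\mathbb Z^b\setminus\{0\}$.*
2. *For $j=0$, the matrix $M$ is invertible on every block of the zero level other than $\{\pm e_\alpha\}$.*

**Proof.** It suffices to show that countably many polynomials in $a$ are not identically zero.

At $a=e_\alpha$ we have $n\cdot\nu=(p+1)\sum n_{\alpha'}-pn_\alpha$. These numbers vanish for every $\alpha$ only if $n=0$.

Next, suppose a block of the zero level contains a point outside $\{\pm e_\alpha\}$. By (G1) and (G2), there is $\alpha$ such that $|n_\alpha|\ge2$ throughout the block. In particular, $\{\pm e_\alpha\}$ is a block by itself. At $a=e_\alpha$, the diagonal entries of $M$ are $pn_\alpha$, and each row has at most one other nonzero entry, equal to $\pm p$. The matrix is strictly diagonally dominant. ∎

Fix $a^0\in(0,1)^b$ with these properties.

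**Proposition 3.2.** *For every $r$ and $a$ near $a^0$, there are $v=v^0+O(\delta)$ as above and a real vector $\omega=\omega^0+\delta\nu+O(\delta^2)$ such that*
$$(|\pi n|^2-n\cdot\omega)v_n+\delta f(v)_n=O(\delta^r)\qquad(\sigma_n=1).\tag{3.1}$$
*They are polynomial in $\delta$ and analytic in $a$, and $v$ has fixed finite Fourier support. The estimate (3.1) may be differentiated in $a$.*

**Proof.** Keep $v_{e_\alpha}=a_\alpha$ and write $\omega=\omega^0+\delta\tilde\nu$. In the equations
$$(D^0_n-\delta n\cdot\tilde\nu)v_n+\delta f(v)_n=0,$$
divide by $\delta$ those with $D^0_n=0$. By (G2) and the definition of $\nu$, the pair $(v^0,\nu)$ solves the resulting system at $\delta=0$.

Order the unknowns in three groups: the $v_n$ with $D^0_n\ne0$, the remaining unknown $v_n$, and $\tilde\nu$. The Jacobian is block triangular. Its first diagonal block is $\operatorname{diag}(D^0_n)$ and its last is $-\operatorname{diag}(a_\alpha)$. The middle one is $\sigma M$, acting on even sequences on the zero level with $\{\pm e_\alpha\}$ removed.

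Since $\sigma M$ commutes with $n\mapsto-n$, Lemma 3.1 shows that the Jacobian is a bijection on finitely supported real sequences. We can therefore solve order by order in $\delta$. Stop at order $r$. Only finitely many blocks have been inverted, so all coefficients are rational in $a$ and regular near $a^0$. ∎

From now on $\vartheta_\alpha=\theta_\alpha+j_\alpha\cdot x-\omega_\alpha t$. Then $v(\vartheta)$ solves the equation in (1.1) up to $O(\delta^r)$ in $X$, uniformly in $t$.

## 4. Linearized flow

Up to translation, the blocks have finitely many shapes. On a block with base point $n$, the eigenvalues of $M(a^0)$ are therefore of the form $\lambda'-n\cdot\nu(a^0)$. Here $\lambda'$ runs over a finite set whose size is bounded in terms of $b,p,B$.

By Lemma 3.1(1), the map $n\mapsto n\cdot\nu(a^0)$ is injective. Hence, for every $j$ and $\lambda$:

$(*)$ *The union of the blocks on which $M(a^0)$ has eigenvalue $\lambda$ has at most $\kappa$ points and $\ell^1$-diameter at most $R_0$.*

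Here $\kappa\ge1$ depends only on $b,p,B$, while $R_0$ also depends on $a^0$. Neither depends on $r$. Put
$$T=\delta^{-A},\qquad r=\lceil2A(\kappa+1)\rceil+1,\qquad Lw=iw_t+\Delta w-\delta\big(P(\vartheta)w+Q(\vartheta)\bar w\big).$$

**Lemma 4.1.** *There is $J$ such that, for $a$ near $a^0$ and small $\delta$, there is a real-linear map*
$$X\times L^1([-T,T],X)\ni(\psi,F)\longmapsto w\in C([-T,T],X)$$
*with $Lw=F$, $\hat w(0,k)=\hat\psi(k)$ for $|k|>J$, and*
$$\sup_{|t|\le T}\|w(t)\|\le CT^\kappa\Big(\|\psi\|+\int_{-T}^T\|F\|\,dt\Big).\tag{4.1}$$
*If $b=1$, or if $b=2$ and $a^0\in\mathcal E$, one can require $w(0)=\psi$.*

**Proof.**

*(i) Reduction to matrices.* Fix $j$, put $E_n=e^{ij\cdot x}e^{in\cdot\vartheta}$, and define
$$\Phi_jy=\sum_{\sigma_n=1}y_nE_n+\sum_{\sigma_n=-1}\overline{y_nE_n}.$$
Direct substitution gives
$$L\Phi_jy=\Phi_j\sigma(i\dot y-\mathcal L^jy),\qquad\mathcal L^j=\operatorname{diag}(\sigma_n|j+\pi n|^2-n\cdot\omega)+\delta\sigma V.\tag{4.2}$$
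Let $\mathbf 1$ be the coordinate vector at $e_1\in\Lambda$. Fourier expansion gives $F=\sum_j\Phi_j(F_j(t)\mathbf 1)$ with $|F_j|=|\hat F(j+j_1)|$. Similarly, $\psi=\sum_j\Phi_j(\psi_j\mathbf 1)|_{t=0}$.

Let $\ell_0$ bound the degree of $v$ and the range of $V$ in the $\ell^1$-distance. Put $\ell=2r\ell_0$ and $N=1+3\ell+R_0$. Let $\mathcal L$ be the restriction of $\mathcal L^j$ to the union $\Lambda_N$ of the blocks meeting $\{|n|_1\le N\}$. All constants below are independent of $j$.

*(ii) Spectral projections.* The eigenvalues of $M(a^0)$ on $\Lambda_N$ belong to a finite set independent of $j$. For each level $D^j=m$ and each eigenvalue $\lambda$ on it, take the disc $|z-m-\delta\lambda|\le c\delta$. Choose $c$ so small that these discs are disjoint. Let $S$ be the union of the blocks of that level having eigenvalue $\lambda$.

Take $a$ close to $a^0$. On the boundary of the disc, $G=(z-D^j-\delta M(a))^{-1}$ is $O(\delta^{-1})$ on the level $m$ and $O(1)$ elsewhere. Its blocks outside $S$ are holomorphic in the disc.

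The matrix $H=\mathcal L-D^j-\delta M$ has range at most $\ell_0$. Its entries are $O(\delta)$, and $O(\delta^2)$ within a level. Multiplying its rows and columns on the level $m$ by $\delta^{-1/2}$ gives a matrix of size $O(\delta^{1/2})$. Consequently
$$(z-\mathcal L)^{-1}=\sum_{q\ge0}G(HG)^q,\qquad G(HG)^q=O\big(\delta^{-1}(C\delta)^{q/2}\big).$$

Integrate around the circle. The spectral projection $\Pi$ of $\mathcal L$ and the corresponding projection $\Pi_0$ of $D^j+\delta M$ are uniformly bounded, and
$$\Pi=\Pi_0+O(\delta^{1/2}),\qquad\operatorname{rank}\Pi=\operatorname{rank}\Pi_0\le\kappa,\qquad(\mathcal L-m)\Pi=O(\delta).\tag{4.3}$$
By counting ranks, the projections $\Pi$ sum to the identity.

The terms with $q\ge2r$ contribute $O(\delta^r)$ to $\Pi$. In the other terms, a row or column at distance more than $\ell$ from $S$ is holomorphic in the disc. Such rows and columns of $\Pi$ are therefore $O(\delta^r)$.

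Keep only the discs with $\operatorname{dist}(S,e_1)\le\ell$. By $(*)$, their projections have rows of size $O(\delta^r)$ for $|n|_1>N-\ell$. Extending vectors by zero, we obtain
$$\sum_{\rm kept}\Pi\mathbf 1=\mathbf 1+O(\delta^r),\qquad\mathcal L^jy=\mathcal Ly+O(\delta^r|y|)\quad(y\in\operatorname{Ran}\Pi).\tag{4.4}$$
The errors are supported in a fixed finite set.

*(iii) Solving the equation.* For each kept disc we solve
$$i\dot y=\mathcal Ly+F_j\Pi\mathbf 1\quad\text{in }\operatorname{Ran}\Pi.\tag{4.5}$$

If $n,n'\in\Lambda_N$ lie on the same level and $\sigma_n=1=-\sigma_{n'}$, then
$$|j+\pi n|^2+|j+\pi n'|^2=(n-n')\cdot\omega^0.\tag{4.6}$$
This forces $|j|\le J_0$ for some constant $J_0$.

For $|j|>J_0$, each level thus has a single sign. By (4.3), the form $\sum\sigma_n|y_n|^2$ is uniformly definite on $\operatorname{Ran}\Pi$. It is conserved by $e^{-it\mathcal L}$, because $\sigma\mathcal L$ is real symmetric. So $e^{-it\mathcal L}\Pi$ is uniformly bounded, and we solve (4.5) with $y(0)=\psi_j\Pi\mathbf 1$.

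For $|j|\le J_0$, put $\mathcal L|_{\operatorname{Ran}\Pi}$ in triangular form in an orthonormal basis. Its off-diagonal entries are bounded, by (4.3). Solve the scalar equations $i\dot y=zy+\varphi$ successively. Impose $y(-T)=0$ if $\operatorname{Im}z\le0$, and $y(T)=0$ otherwise. In both cases $\sup|y|\le\int|\varphi|$. After at most $\kappa$ steps we have $\sup|y|\le CT^{\kappa-1}\int|F_j|$.

The indices $|j|\le J_0$ contribute only frequencies $|k|\le J$, for some $J\ge J_0+|j_1|$. Replace $\psi$ by its part with $|k|>J$, and sum $\Phi_jy$ over the kept discs and all $j$. The weights of the frequencies $\pm(j+\pi n)$ are comparable to $e^{\beta|j+j_1|}$. So the sum converges and satisfies (4.1).

By (4.4), this sum reproduces $F$ and the high modes of $\psi$ up to an operator of norm $O(\delta^rT^{\kappa+1})=o(1)$. A Neumann series removes this error.

*(iv) The case $b\le2$.* It suffices to prove, for every $j$ and every kept disc, that
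$$\|e^{-it\mathcal L}\Pi\|\le CT\qquad(|t|\le T).\tag{4.7}$$
We can then always solve (4.5) from $t=0$, retaining all the modes of $\psi$.

Levels with a single sign were treated in (iii). Suppose (4.6) holds, and put $k=j+\pi n$, $l=-j-\pi n'$. For $b=1$ this forces $k=l=j_1$. For $b=2$ it is relation (c) of sect. 2.

If $k$ is not one of the $j_\alpha$, then (b) and (c) show that the level is $\{n,n'\}$. On it, $M$ is a real scalar plus the matrix (2.2). Since $|h|>g$, the eigenvalues are real and distinct. The eigenvectors are orthogonal for the nondegenerate form $\sum\sigma_n|y_n|^2$, so neither is null. The definiteness argument again gives (4.7).

If $k=j_\alpha$, put $n^0=n-e_\alpha$. Then $j=-\pi n^0$, and translation by $n^0$ identifies $\mathcal L^j$ with $\mathcal L^0-n^0\cdot\omega$. The level is the translate of $\{\pm e_1,\dots,\pm e_b\}$. Extend $v_n$ evenly to $\Lambda$, and put
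$$x^\alpha_n=n_\alpha v_n,\qquad y^\alpha_n=\partial_{a_\alpha}v_n\qquad(1\le\alpha\le b).$$
Differentiate the Fourier series of (3.1) in $\vartheta_\alpha$ and in $a_\alpha$. Since $\mathcal L^0$ anticommutes with $n\mapsto-n$, we get
$$\mathcal L^0x^\alpha=O(\delta^r),\qquad\mathcal L^0y^\alpha=\sum_{\alpha'}\frac{\partial\omega_{\alpha'}}{\partial a_\alpha}x^{\alpha'}+O(\delta^r).\tag{4.8}$$
At $\delta=0$ these $2b$ vectors form a basis of the sequences on the level. The terms of order $\delta$ in (4.8) show that $M$ has only one eigenvalue there. So $\Pi_0$ is the coordinate projection onto the level.

For a kept disc $|n^0|_1\le\ell+2$, so the translated vectors are supported in $\Lambda_N$. Their images under $\Pi$ form a uniformly conditioned basis of $\operatorname{Ran}\Pi$. In this basis, $\mathcal L$ is a real scalar, plus a bounded matrix of square zero, plus $O(\delta^r)$. Gronwall's inequality bounds the flow by $CT\exp(CT^2\delta^r)$, which proves (4.7). ∎

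## 5. Almost global existence

**Proof of Theorem 2.** Work near $a^0$, and put $u_*=v(\vartheta)|_{t=0}-u_1=O(\delta)$. For $u=v(\vartheta)+w$, equation (1.1) becomes
$$Lw=\delta\big(f(v+w)-f(v)-df(v)w\big)+O(\delta^r),\tag{5.1}$$
where the last term does not depend on $w$.

Apply the map of Lemma 4.1 to $\psi$ and the right side of (5.1). This defines a map on the ball of radius $\varepsilon=T^{-\kappa-1}$ in $C([-T,T],X)$. By the choice of $r$, its values have norm at most
$$CT^\kappa(\delta^r+T\delta^r+T\delta\varepsilon^2)\le C\delta\varepsilon.$$
Its Lipschitz constant is at most $CT^{\kappa+1}\delta\varepsilon=C\delta$. For small $\delta$ it therefore has a fixed point $w$.

Set $\chi=w(0)-\psi$. It has Fourier support in $\{|k|\le J\}$ and norm at most $\delta^A$, and it vanishes in the cases of (ii). The function $u=v+w$ is the solution with data $u_1+u_*+\psi+\chi$. Since $\|v^0(\vartheta)\|=\|u_1\|$ for all $t$,
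$$\|u(t)\|=\|u_1\|+O(\delta)=\|u_0\|+O(\delta)\qquad(|t|\le\delta^{-A}).$$

Finally, let $\mathcal A$ be the union of the neighborhoods obtained as $a^0$ ranges over the full measure set of Lemma 3.1. When $b=2$, omit the null set $\{|h|=g\}$ and take each neighborhood inside $\mathcal E$ or $\mathcal H$. Then $\mathcal A$ is open and has measure $1$. A finite subcover makes the constants uniform on $\mathcal K$. ∎
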